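\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\LogLip}{LogLip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\renewcommand{\refname}{Literature}

\title{A short proof of conditional stability for backward parabolic
equations with $\LogLip_t\times L^\infty_x$-coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Del Santo, J\"ah and Prizzi [Nonlinear Anal. {\bf 121} (2015), 101--122] used
Littlewood--Paley theory and paraproducts to prove conditional stability for
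backward parabolic equations with coefficients Log-Lipschitz in $t$ and
Lipschitz in $x$. We prove their theorem by differentiating a single quadratic
form, built from the resolvent of a time integral of the elliptic part. The only
tools are the Lax--Milgram lemma and the energy identity for weak solutions. The
proof needs no regularity in $x$, allows the data to be measured in $H^{-1}$, and
gives the global estimate directly, with explicit constants.

\medskip\noindent
\emph{Keywords:} conditional stability, backward parabolic equation,
Log-Lipschitz coefficients, weighted energy estimate, resolvent.

\noindent
\emph{2020 MSC:} 35B30, 35K10, 35R25.
\end{abstract}

\section{Introduction}

This paper is concerned with the way in which a solution of the backward
parabolic equation
\begin{equation}\label{eq}
Pu=\partial_tu+\sum_{j,k=1}^n\partial_{x_j}\big(a_{jk}(t,x)\partial_{x_k}u\big)=0
\qquad\text{on }[0,T]\times\R^n
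\end{equation}
is controlled by its value at $t=0$. Here $a=(a_{jk})$ is a real symmetric
matrix, bounded, measurable and uniformly positive definite.

The Cauchy problem for \eqref{eq} is ill-posed. Following John \cite{John}, one
therefore asks for continuous dependence only among solutions that obey an a
priori bound, such as $\|u(T)\|_{L^2}\le D$. The answer depends on the regularity
of $a$ in time. For Lipschitz coefficients, uniqueness goes back to Lions and
Malgrange \cite{LM}, and the dependence on the data is of H\"older type on each
interval $[0,T']$ with $T'<T$; see Agmon and Nirenberg \cite{AN} and Hurd
\cite{Hurd}. Del Santo and Prizzi \cite{DSP09} showed that a H\"older estimate
may fail for Log-Lipschitz coefficients, and they found a weaker estimate which
holds if $a$ is also $C^2$ in $x$. Del Santo, J\"ah and Prizzi \cite{DJP} then
obtained the following result.

\smallskip
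\emph{Let $a$ be Log-Lipschitz in $t$ and Lipschitz in $x$, and fix $T'\in(0,T)$,
$D>0$ and $s\in(0,1)$. There are $M,N>0$ and $\delta\in(0,1)$ such that solutions
with $\|u(T)\|_{L^2}\le D$ and sufficiently small data satisfy}
\begin{equation}\label{intro}
\sup_{t\in[0,T']}\|u(t)\|_{L^2}\le
M\exp\big(-N\big|\log\|u(0)\|_{H^{-s}}\big|^\delta\big).
\end{equation}

Their proof, the only one we know of, combines a dyadic decomposition, a modified
Bony paraproduct, a commutator theorem of Coifman and Meyer, an energy estimate
with loss of derivatives, and an iteration in time. The same hypotheses on $a$
are made in the later work on stability up to the final time \cite{CDP22} and on
reconstruction \cite{DSP25}.

We give a proof that uses none of these tools, and which shows more.

\smallskip
\emph{The estimate \eqref{intro} holds without any regularity of $a$ in $x$, and
also for $s=1$.}
\smallskip

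Write \eqref{eq} as $u'=A(t)u$. For a small increasing function $\eps(t)$ we set
\[
S(t)=\int_t^{t+\eps(t)}A(\tau)\,d\tau,\qquad
F(t)=\big\la u,\,u-2(I+S)^{-1}u\big\ra ,
\]
and prove that $\frac12F'-F/\eps\ge\|u\|_{L^2}^2$. The theorem follows on
integrating this inequality. In the computation of $F'$, the error $A-S/\eps$
caused by averaging in time occurs only as a bilinear form on $H^1\times H^1$.
It never has to be estimated in $L^2$, and this is why the dependence of $a$ on
$x$ plays no role.

Several of the underlying ideas are known. Regularizing the coefficients in time
on a scale tied to the frequency goes back to Colombini, De Giorgi and Spagnolo
\cite{CDS}. Adapting the weight to the modulus of continuity is due to Tarama
\cite{Tarama}; it was brought to parabolic equations in \cite{DSP05}, and our
weight is essentially the one used there. The form $F$ is positive on high
frequencies and negative on low ones, and differential inequalities for such
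forms are known as cone conditions in the theory of inertial manifolds
\cite[Sec.~2.7]{Zelik}. The sign of $F$ is decided by the quotient
$\|u\|_{L^2}^2/\la u,(I+S)^{-1}u\ra$, a relative of the Dirichlet quotients used
for backward uniqueness in \cite{BT,Kukavica}. What we believe to be new is the
particular form $F$ and the identity \eqref{identity} that it satisfies.

\paragraph{Outline of the content.}
Section~\ref{sec:results} contains the stability theorem, its comparison with
\cite{DJP}, and the weighted energy estimate on which it rests. The elementary
properties of $S$ are collected in Section~\ref{sec:S}. The energy estimate is
proved in Section~\ref{sec:energy} and the theorem in Section~\ref{sec:stab}.
Lower order terms are treated in the Appendix.

\section{Results}\label{sec:results}

\subsection{Notation}

Let $\mu(\tau)=\tau(1+|\log\tau|)$ and $\mu(0)=0$. This function is increasing,
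and
\begin{equation}\label{mu}
\tau\le\mu(\tau)\le1\qquad\text{for }0\le\tau\le1 .
\end{equation}
Our only assumptions on the real symmetric measurable matrix $a$ are the
following:
\begin{itemize}
\item there is $\kappa\in(0,1)$ such that
$\kappa|\xi|^2\le a(t,x)\xi\cdot\xi\le\kappa^{-1}|\xi|^2$ for all $t$, all $\xi$
and almost all $x$;
\item there is $L\ge0$ such that $|a(t,x)-a(t',x)|\le L\mu(|t-t'|)$ for all
$t,t'$ and almost all $x$, where $|\cdot|$ is the operator norm.
\end{itemize}
Under the hypotheses of \cite{DJP} one can take $L=nA_{LL}$, where $A_{LL}$ is
the Log-Lipschitz constant of the entries. We put $a(t,\cdot)=a(T,\cdot)$ for
$t>T$, which preserves both assumptions.

The space $H^s=H^s(\R^n)$ is normed by $\|(1-\Delta)^{s/2}\cdot\|$, where
$\|\cdot\|$ is the norm of $L^2$. The bracket $\la\cdot,\cdot\ra$ denotes the
scalar product of $L^2$ and the duality of $H^{-1}$ with $H^1$; for
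complex-valued functions we take its real part. Define $A(t):H^1\to H^{-1}$ by
\[
\la A(t)v,z\ra=\la a(t,\cdot)\nabla v,\nabla z\ra .
\]

A \emph{solution} is a function $u\in L^2(0,T;H^1)$ that satisfies \eqref{eq} in
the sense of distributions. Thus $u'=Au\in L^2(0,T;H^{-1})$. We use the standard
fact \cite[Ch.~III, Lemma~1.2]{Temam} that if $u\in L^2(0,T;H^1)$ and
$u'\in L^2(0,T;H^{-1})$, then $u\in C^0([0,T],L^2)$ and $\|u\|^2$ is absolutely
continuous with derivative $2\la u',u\ra$. For a solution this gives
\begin{equation}\label{mono}
\frac{d}{dt}\|u\|^2=2\la Au,u\ra\ge2\kappa\|\nabla u\|^2\ge0 .
\end{equation}
The class considered in \cite{DJP} is
\[
\mathcal H=C^0([0,T],L^2)\cap C^0([0,T),H^1)\cap C^1([0,T),L^2).
\]
If $u\in\mathcal H$ and $Pu=0$, then \eqref{mono} holds on $[0,T)$. Hence
$2\kappa\int_0^T\|\nabla u\|^2dt\le\|u(T)\|^2$, and $u$ is a solution in our
sense.

\subsection{Main results: stability and a weighted energy estimate}

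We begin with the precise form of the result to be reproved.

\begin{thm}[{\cite[Th.~2.4 and 2.5]{DJP}}]\label{thm:DJP}
Assume in addition that $a_{jk}\in L^\infty([0,T],\Lip(\R^n))$, and let
$s\in(0,1)$.
\begin{enumerate}
\item[(i)] There is $\alpha_1>0$ such that, with
$\sigma=\min\{T,(1-s)/\alpha_1\}$ and suitable $\rho,\delta,M,N>0$, every
solution $u\in\mathcal H$ with $\|u(0)\|_{H^{-s}}\le\rho$ satisfies
\[
\sup_{t\in[0,\sigma/8]}\|u(t)\|\le
M\Big(1+\frac1\sigma\max_{t\in[5\sigma/8,\,7\sigma/8]}\|u(t)\|\Big)
\exp\big(-N\big|\log\|u(0)\|_{H^{-s}}\big|^\delta\big).
\]
\item[(ii)] For $T'\in(0,T)$ and $D>0$ there are $\rho,\delta,M,N>0$ such that
\eqref{intro} holds for every solution $u\in\mathcal H$ with
$\|u(0)\|_{H^{-s}}\le\rho$ and $\sup_{[0,T]}\|u(t)\|\le D$.
\end{enumerate}
The constants depend only on $\kappa$, $L$, $n$, $s$ and the Lipschitz constant
of $a$ in $x$, on $T$ (except for $\alpha_1$), and in (ii) on $T'$ and $D$.
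\end{thm}

Our result is the following. Throughout, $K=(4+\kappa L+L^2)/\kappa^2$.

\begin{thm}[Conditional stability]\label{thm:main}
Let $T'\in(0,T)$ and $h=(T-T')/2$, and set
\[
\delta=e^{-2KT},\qquad \rho=\exp\big(-(2T+2)e^{1/\delta}\big),\qquad
M=(\kappa h)^{-1/2},\qquad N=h(2T+2)^{-\delta}.
\]
If $0<r\le\rho$ and $u$ is a solution of \eqref{eq} with
$\|u(0)\|_{H^{-1}}\le r$, then
\begin{equation}\label{main}
\sup_{t\in[0,T']}\|u(t)\|\le M\big(1+\|u(T)\|\big)\exp\big(-N|\log r|^\delta\big).
\end{equation}
\end{thm}

\begin{rem}
Theorem~\ref{thm:main} contains Theorem~\ref{thm:DJP}. Since
$\|\cdot\|_{H^{-1}}\le\|\cdot\|_{H^{-s}}$, we may take $r=\|u(0)\|_{H^{-s}}$, or
let $r\to0$ if $u(0)=0$. This gives (ii), with $M(1+D)$ in place of $M$, and only
the bound $\|u(T)\|\le D$ is used. For (i), choose $\alpha_1=1$, so that
$\sigma\le1$, and apply Theorem~\ref{thm:main} with $(T',T)$ replaced by
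$(\sigma/8,7\sigma/8)$.
\end{rem}

\begin{rem}\label{rem:lower}
It is remarked in \cite{DJP} that lower order terms are admissible if their
coefficients are bounded and Lipschitz in $x$. Theorem~\ref{thm:main} holds, with
other constants, for all lower order terms with bounded measurable coefficients.
This is proved in the Appendix.
\end{rem}

\subsubsection{The weighted energy estimate}

One function $\eps(t)$ serves both as the length of the averaging interval and as
the reciprocal of the slope of the weight. We require
\begin{equation}\label{eps}
\eps\in C^1([0,T]),\qquad 0<\eps\le1,\qquad \eps'\ge K\mu(\eps),
\end{equation}
and we put $\Phi(t)=\int_0^td\tau/\eps(\tau)$.

\begin{prop}[Weighted energy estimate]\label{prop:energy}
If $\eps$ satisfies \eqref{eps}, then every solution of \eqref{eq} satisfies
\begin{equation}\label{energy}
\int_0^Te^{-2\Phi(t)}\|u(t)\|^2dt\le
\frac12e^{-2\Phi(T)}\|u(T)\|^2+\frac1{\kappa\eps(0)}\|u(0)\|_{H^{-1}}^2 .
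\end{equation}
\end{prop}

\section{The integrated operator and its resolvent}\label{sec:S}

Fix $\eps$ as in \eqref{eps}. For $t\in[0,T]$ let
\[
S(t)=\int_t^{t+\eps(t)}A(\tau)\,d\tau,\qquad E(t)=A(t)-\frac{S(t)}{\eps(t)},
\qquad \omega(t)=L\mu(\eps(t)).
\]
The variable $t$ will usually be omitted.

\begin{lem}\label{lem:S}
The symmetric operator $S$ belongs to $C^1([0,T],\mathcal L(H^1,H^{-1}))$, and
for $v,z\in H^1$
\begin{gather}
\kappa\eps\|\nabla v\|^2\le\la Sv,v\ra\le\kappa^{-1}\eps\|\nabla v\|^2,\label{S1}\\
|\la Ev,z\ra|\le\omega\|\nabla v\|\,\|\nabla z\|,\qquad
\la S'v,v\ra\ge(\kappa\eps'-\omega)\|\nabla v\|^2.\label{S2}
\end{gather}
The inverse $J=(I+S)^{-1}$ exists, is symmetric and belongs to
$C^1([0,T],\mathcal L(H^{-1},H^1))$. Moreover $J'=-JS'J$, and
\begin{equation}\label{J}
0\le\la f,Jf\ra\le(\kappa\eps)^{-1}\|f\|_{H^{-1}}^2\qquad\text{for }f\in H^{-1}.
\end{equation}
\end{lem}

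\begin{proof}
Ellipticity gives \eqref{S1}. The map $A$ is norm continuous, so $S$ is $C^1$,
and
\[
E=\frac1\eps\int_t^{t+\eps}\big(A(t)-A(\tau)\big)\,d\tau,\qquad
S'=\eps'A(t+\eps)+\big(A(t+\eps)-A(t)\big).
\]
Since $\eps'>0$ and $|a(t,x)-a(\tau,x)|\le\omega$ for $t\le\tau\le t+\eps$, these
formulas give \eqref{S2}. By \eqref{S1} and $\kappa\eps\le1$ we have
$\la(I+S)v,v\ra\ge\kappa\eps\|v\|_{H^1}^2$. The Lax--Milgram lemma now yields the
existence of $J$ and \eqref{J}. The formula for $J'$ is the usual one for the
derivative of an inverse.
\end{proof}

\section{Proof of Proposition \ref{prop:energy}}\label{sec:energy}

\subsection{An identity}

Let $u$ be a solution, and define
\[
y=Ju,\qquad w=u-2y,\qquad F=\la u,w\ra=\|u\|^2-2\la u,Ju\ra .
\]
For almost every $t$, the functions $u$, $y$, $w$ are in $H^1$. From $y+Sy=u$ we
get
\begin{equation}\label{alg}
u-w=2y,\qquad u+w=2Sy .
\end{equation}
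The function $u$ is absolutely continuous with values in $H^{-1}$, and $J$ is
$C^1$. Hence $F$ is absolutely continuous, and almost everywhere
\[
\tfrac12F'=\la u',u\ra-2\la u',Ju\ra+\la u,JS'Ju\ra=\la u',w\ra+\la S'y,y\ra .
\]
By the equation and \eqref{alg},
\[
u'=Aw+2Ay=Aw+\frac2\eps Sy+2Ey=Aw+\frac{u+w}\eps+2Ey .
\]
Inserting this and recalling that $\la u,w\ra=F$, we obtain
\begin{equation}\label{identity}
\frac12F'-\frac F\eps=\la Aw,w\ra+\frac{\|w\|^2}\eps+2\la Ey,w\ra+\la S'y,y\ra .
\end{equation}

\subsection{End of the proof}

By \eqref{S2} we have
$2|\la Ey,w\ra|\le\kappa\|\nabla w\|^2+\kappa^{-1}\omega^2\|\nabla y\|^2$, and the
first of these two terms is at most $\la Aw,w\ra$. Therefore
\[
\frac12F'-\frac F\eps\ge\frac{\|w\|^2}\eps+
\Big(\kappa\eps'-\omega-\frac{\omega^2}\kappa\Big)\|\nabla y\|^2
\ge\|w\|^2+\frac{4\eps}\kappa\|\nabla y\|^2 .
\]
In the last step we used $\eps\le\mu(\eps)\le1$ and
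$\kappa\eps'\ge(4/\kappa+L+L^2/\kappa)\mu(\eps)$. On the other hand, \eqref{alg}
and \eqref{S1} give
\begin{equation}\label{norm}
\|u\|^2=\|w\|^2+4\la Sy,y\ra\le\|w\|^2+\frac{4\eps}\kappa\|\nabla y\|^2 .
\end{equation}
Thus $\frac12F'-F/\eps\ge\|u\|^2$, that is,
\[
\tfrac12\big(e^{-2\Phi}F\big)'\ge e^{-2\Phi}\|u\|^2 .
\]
Integrate over $[0,T]$. By \eqref{J} we have $F(T)\le\|u(T)\|^2$ and
$-F(0)\le2(\kappa\eps(0))^{-1}\|u(0)\|_{H^{-1}}^2$, and \eqref{energy} follows.
\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:stab}

Let $\eps$ satisfy \eqref{eps}. The interval $[T',T-h]$ has length $h$, and
$\|u(t)\|$ is nondecreasing by \eqref{mono}. Hence
\[
h\sup_{[0,T']}\|u\|^2\le\int_{T'}^{T-h}\|u\|^2dt
\le e^{2\Phi(T-h)}\int_0^Te^{-2\Phi}\|u\|^2dt .
\]
Since $\eps$ is increasing, $\Phi(T)-\Phi(T-h)\ge h/\eps(T)$ and
$\Phi(T-h)\le T/\eps(0)$. So \eqref{energy} gives
\begin{equation}\label{two}
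h\sup_{[0,T']}\|u\|^2\le\frac12e^{-2h/\eps(T)}\|u(T)\|^2
+\frac{e^{2T/\eps(0)}}{\kappa\eps(0)}\|u(0)\|_{H^{-1}}^2 .
\end{equation}
Now choose
\[
\lambda=\frac{|\log r|}{2T+2},\qquad \eps(t)=\exp\big(-e^{-2Kt}\log\lambda\big).
\]
The condition $r\le\rho$ means that $\lambda^\delta\ge e$. Thus $\eps$ increases
from $\eps(0)=1/\lambda$ to $\eps(T)=\lambda^{-\delta}\le1/e$, and
$\eps'=2K\eps|\log\eps|\ge K\mu(\eps)$. This verifies \eqref{eps}. Moreover,
\[
\lambda e^{2T\lambda}r^2\le e^{(2T+2)\lambda}r^2=e^{-(2T+2)\lambda}
\le e^{-2h\lambda^\delta}.
\]
The right-hand side of \eqref{two} is therefore at most
$\kappa^{-1}(1+\|u(T)\|^2)e^{-2h\lambda^\delta}$. As
$h\lambda^\delta=N|\log r|^\delta$, this proves \eqref{main}. \qed

\begin{rem}
The proof of \eqref{two} uses only that $\mu$ is continuous and nondecreasing on
$[0,1]$ and satisfies \eqref{mu}. Suppose that $a$ has such a modulus $\mu$ in
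time, and that the Osgood condition $\int_0^1d\tau/\mu(\tau)=\infty$ holds. For
each $\eta\in(0,1]$, the relation
\[
\int_{\eps(t)}^\eta\frac{d\tau}{\mu(\tau)}=K(T-t)
\]
defines a function satisfying \eqref{eps}, with $\eps(T)=\eta$. Choosing first
$\eta$ and then the data small in \eqref{two}, we see that
$\sup_{[0,T']}\|u\|\to0$ as $\|u(0)\|_{H^{-1}}\to0$, uniformly among solutions
with $\|u(T)\|\le D$. In particular $u(0)=0$ implies $u=0$. Under the Osgood
condition, stability was proved in \cite{CDP20} for coefficients independent of
$x$, and uniqueness in \cite{DSP05,DSP15,DJPaicu} under regularity assumptions
in $x$.
\end{rem}

\section*{Appendix: lower order terms}

We prove the claim of Remark~\ref{rem:lower}. Let $u\in L^2(0,T;H^1)$ satisfy
$Pu\in L^2(0,T;L^2)$ and
\[
\|Pu\|\le B\big(\|\nabla u\|+\|u\|\big)\qquad\text{for almost every }t .
\]
This covers the equation $Pu+\sum_jb_j\partial_{x_j}u+cu=0$ with
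$b_j,c\in L^\infty$. Now $u'=Au+Pu$, and \eqref{mono} becomes
\[
\frac{d}{dt}\|u\|^2\ge\kappa\|\nabla u\|^2-2\gamma\|u\|^2,\qquad
\gamma=B+\frac{B^2}{2\kappa}.
\]
So $e^{\gamma t}\|u(t)\|$ is nondecreasing. As before, the same inequality shows
that solutions in $\mathcal H$ belong to $L^2(0,T;H^1)$.

Replace $K$ by $K_B=(8+8\kappa B^2+\kappa L+2L^2)/\kappa^2$, and add to
\eqref{eps} the condition $\eps\le\eps_B:=\kappa/(4+4B^2)$. The right-hand side
of \eqref{identity} acquires the term $\la Pu,w\ra$. Using $u=w+2y$, we estimate
\begin{align*}
|\la Pu,w\ra|&\le\frac{\|w\|^2}{2\eps}
+B^2\eps\big(2\|\nabla w\|^2+8\|\nabla y\|^2+\|u\|^2\big),\\
2|\la Ey,w\ra|&\le\frac\kappa2\|\nabla w\|^2+\frac{2\omega^2}\kappa\|\nabla y\|^2 .
\end{align*}
Since $2B^2\eps\le\kappa/2$, the terms containing $\nabla w$ are absorbed by
$\la Aw,w\ra$. Hence, by \eqref{norm},
\begin{align*}
\frac12F'-\frac F\eps&\ge\frac{\|w\|^2}{2\eps}
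+\Big(\kappa\eps'-\omega-\frac{2\omega^2}\kappa-8B^2\eps\Big)\|\nabla y\|^2
-B^2\eps\|u\|^2\\
&\ge2\|w\|^2+\frac{8\eps}\kappa\|\nabla y\|^2-\|u\|^2\ \ge\ \|u\|^2 .
\end{align*}
Thus \eqref{energy} holds unchanged, and \eqref{two} holds with its right-hand
side multiplied by $e^{2\gamma T}$. The rest of Section~\ref{sec:stab} applies
provided that $\lambda^\delta\ge1/\eps_B$; note that $1/\eps_B>e$. We obtain
\eqref{main} with
\[
\delta=e^{-2K_BT},\quad \rho=\exp\big(-(2T+2)\eps_B^{-1/\delta}\big),\quad
M=e^{\gamma T}(\kappa h)^{-1/2},\quad N=h(2T+2)^{-\delta}.
\]

\end{document}
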